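\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Real eigenvalues of Ginibre products and descents]{Real eigenvalues of products of real Ginibre matrices:\\ A short proof in the critical regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akemann and Byun found the asymptotic mean, variance and density of the real eigenvalues of a product of $m$ real $N\times N$ Ginibre matrices when $m$ is proportional to $N$. We give a short proof of their three theorems, starting from the definition of the model. By removing two real eigenvalues from the matrix, we show that the expected number of complex conjugate pairs equals the expected number of descents in a sequence of $N$ independent products of chi variables. The limit of the mean is then a central limit theorem, and the same identity gives the density. Removing four eigenvalues gives the variance. The joint eigenvalue density, the Pfaffian kernel, Meijer $G$-functions and the method of moments are not needed, and $N$ may be even or odd.
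\end{abstract}

\maketitle

\section{Introduction and discussion of main results}\label{Section_intro}

Long products of random matrices have been studied since the work of Furstenberg and Kesten \cite{FK}. For real factors, one can ask how many eigenvalues of the product are real. A single $N\times N$ Gaussian matrix has about $\sqrt{2N/\pi}$ real eigenvalues \cite{EKS}, whereas Lakshminarayan \cite{La} observed that a sufficiently long product typically has $N$. Akemann and Byun \cite{AB} described the crossover, which takes place when the number of factors is of order $N$. The purpose of this note is to give a simpler proof of their results.

Let $X_1,\dots,X_m$ be independent $N\times N$ real Ginibre matrices, that is, matrices with independent standard Gaussian entries, and put
\[
P_m:=N^{-m/2}X_1\cdots X_m .
\]
We write $\cN$ for the number of real eigenvalues of $P_m$, and $E_N(m)$ and $V_N(m)$ for its mean and variance. Unless stated otherwise, limits are taken in the critical regime
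\begin{equation}\label{regime}
N\to\infty,\qquad m/N\to\alpha\in(0,\infty).
\end{equation}
The theorems below are those of \cite{AB}, where $m=\alpha N$ and $N$ is even.

\subsection{Expected number of real eigenvalues}

The two extreme cases are as follows.
\begin{itemize}
\item \textbf{$N$ fixed, $m\to\infty$.} Forrester \cite{Fo} proved that $\Pr(\cN=N)\to1$.
\item \textbf{$m$ fixed, $N\to\infty$.} Simm \cite{Si} proved that $E_N(m)\sim\sqrt{2mN/\pi}$.
\end{itemize}
They are joined by the function\footnote{A primitive of the integrand is $(t+\frac\alpha4)\erf(\sqrt{\alpha/(8t)})+\sqrt{\alpha t/(2\pi)}\,e^{-\alpha/(8t)}$.}
\[
c(\alpha):=\int_0^1\erf\Big(\sqrt{\frac{\alpha}{8t}}\Big)\,dt
=\Big(1+\frac\alpha4\Big)\erf\Big(\sqrt{\frac\alpha8}\Big)-\frac\alpha4+\sqrt{\frac{\alpha}{2\pi}}\,e^{-\alpha/8}.
\]

\begin{thm}\label{Thm_mean}
In the regime \eqref{regime}, $E_N(m)/N\to c(\alpha)$.
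\end{thm}

The proof can be summarised in one formula. Let $Z_1,Z_2,\dots$ be independent, where $Z_j$ is a product of $m$ independent chi variables with $j$ degrees of freedom. We shall show that
\begin{equation}\label{descents}
E_N(m)=N-2\sum_{j=1}^{N-1}\Pr(Z_j>Z_{j+1}).
\end{equation}
Since $\log(Z_{j+1}/Z_j)$ is a sum of $m$ independent terms, it is asymptotically normal. This accounts for the error function.

\subsection{Variance of the number of real eigenvalues}

For fixed $m$, the ratio $V_N(m)/E_N(m)$ tends to $2-\sqrt2$. This is due to Forrester and Nagao \cite{FN} for $m=1$ and to FitzGerald and Simm \cite{FS} in general. For fixed $N$ the ratio tends to $0$, by \cite{Fo}. To describe the critical regime, set
\begin{equation}\label{Phi}
\Phi_t(d):=\frac12\Big[1+\erf\Big(d\sqrt{\frac{\alpha}{8t}}\Big)\Big],\qquad
s(\alpha):=\int_0^1\sum_{k\in\mathbb Z}\big(\Phi_t(2k+1)-\Phi_t(2k-1)\big)^2\,dt .
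\end{equation}
Thus $\Phi_t$ is the distribution function of a centred Gaussian of variance $4t/\alpha$.

\begin{thm}\label{Thm_var}
In the regime \eqref{regime}, $V_N(m)/E_N(m)\to 2-2s(\alpha)/c(\alpha)$.
\end{thm}

Chebyshev's inequality then gives a law of large numbers.

\begin{cor}
In the regime \eqref{regime}, $\cN/N\to c(\alpha)$ in probability.
\end{cor}

\subsection{Densities of real eigenvalues}

Let $\rho_N^m$ be the mean density of the real eigenvalues of $P_m$, divided by $E_N(m)$. Let $\wt\rho_N^m$ be the density of its image under $x\mapsto\lambda=\sgn(x)|x|^{1/m}$. For fixed $m$, the latter converges to the uniform law on $(-1,1)$ \cite{Si}. The limit in (ii) below deforms this law into the triangular density $|\lambda|$ as $\alpha$ runs from $0$ to $\infty$.

\begin{thm}\label{Thm_density}
Let $f$ be bounded and continuous on $\R$. In the regime \eqref{regime},
\begin{align*}
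\textup{(i)}\quad&\int_\R f(x)\rho_N^m(x)\,dx\to f(0),\\
\textup{(ii)}\quad&\int_\R f(\lambda)\wt\rho_N^m(\lambda)\,d\lambda\to\frac1{c(\alpha)}\int_{-1}^1f(\lambda)\,|\lambda|\erf\Big(\sqrt{\frac\alpha8}\,\frac1{|\lambda|}\Big)\,d\lambda .
\end{align*}
\end{thm}

\subsection{Relation to earlier work}

The only earlier proof we know is that of \cite{AB}. It starts from the Pfaffian kernel of Forrester and Ipsen \cite{FI}, which rests on the generalised real Schur decomposition, the joint density of real and complex eigenvalues, and skew-orthogonal polynomials. The quantities of interest are expressed through normalised Meijer $G$-functions $b_{j,k}$. These are analysed by contour integration and Laplace inversion, and the densities are recovered from their moments.

We use none of these results. Theorems~\ref{Thm_mean} and~\ref{Thm_density} need a change of variables for one eigenvector, the Cauchy--Binet formula and a central limit theorem. Theorem~\ref{Thm_var} also uses textbook facts on Schur polynomials, stated in Section~\ref{Section_var}. Because the summands are built from probabilities, the uniform bounds needed to sum their limits are either trivial or a case of Markov's inequality.

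Several ingredients come from earlier work. The change of variables is that of Edelman, Kostlan and Shub \cite{EKS}, and triangularising the factors one after another is the classical way to compute Lyapunov exponents, cf.\ Newman \cite{Ne}. The idea of cancelling the absolute value of the Jacobian against alternating signs is due to Tribe and Zaboronski \cite{TZ14,TZ23}, who proved a form of Lemma~\ref{Lem_signed} for $m=1$. The role of the average of two characteristic polynomials is known from \cite{APS}. Lemma~\ref{Lem_Schur} is due to Sommers and Khoruzhenko \cite{SK} for $m=1$, and it can be deduced for all $m$ from the zonal polynomial identities of Forrester and Rains \cite{FR}. See \cite{SS} for Schur expansions of products of characteristic polynomials.

In the notation of \cite{AB}, one has $b_{j,k}=\Pr(Z_{2j-1}<Z_{2k})$, a fact implicit in the integral representations of \cite{Fo,Si}. For even $N$, our exact formulas for the mean and variance are therefore equivalent to those of \cite{FI,AB}. Our contribution is their direct derivation, in a form from which the limits can be read off. Formula \eqref{descents} is reminiscent of Kostlan's description of complex Ginibre moduli by independent variables \cite{Ko}, whose extension to products is used for growing $m$ in \cite{JQ,MM}.

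\medskip
\noindent\textbf{Organisation of the paper.}
Section~\ref{Section_prelim} contains the central limit theorem and the removal of real eigenvalues. Theorems~\ref{Thm_mean}, \ref{Thm_var} and~\ref{Thm_density} are proved in Sections~\ref{Section_mean}, \ref{Section_var} and~\ref{Section_density}. The last two sections are independent of each other.

\section{Preliminaries}\label{Section_prelim}

We first discuss the variables $Z_j$, and then explain how they arise from the matrix product.

Let $\omega$ be the law of a product of $m$ independent standard Gaussians. For $j\ge1$ put
\[
h_j:=\int_\R|x|^{j-1}\,\omega(dx),\qquad \mu_j(dx):=\frac{x^{j-1}}{h_j}\,\omega(dx).
\]
The recursion for Gaussian moments gives $h_{j+2}=j^mh_j$. The weight $|x|^{j-1}$ factorises over the $m$ Gaussians, and it turns each of them into a chi variable with a random sign. Hence $|\mu_j|$ is the law of $\pm Z_j$, with an independent fair sign.

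The signed measure $\mu_j$ is even for odd $j$ and odd for even $j$. Moreover, almost everywhere,
$\sgn(x-y)=\sgn(x)\one_{|x|>|y|}-\sgn(y)\one_{|y|>|x|}$.
Consequently, if $g$ is bounded and even in each variable, then
\begin{equation}\label{sign}
\iint g(x,y)\sgn(x-y)\,\mu_j(dx)\mu_i(dy)=
\begin{cases}
\E\big[g(Z_j,Z_i)(\one_{i\text{ odd}}-\one_{Z_i>Z_j})\big],&j-i\text{ odd},\\
0,&j-i\text{ even}.
\end{cases}
\end{equation}

\begin{prop}\label{Prop_CLT}
In the regime \eqref{regime}, let $i/N\to t\in(0,1)$ and fix an integer $d\neq0$. Then $\Pr(Z_i<Z_{i+d})\to\Phi_t(d)$.
\end{prop}

\begin{proof}
Fix $u\in\R$. For large $N$, the moments of the chi distribution give
\[
\log\E\Big(\frac{Z_{i+d}}{Z_i}\Big)^u
=m\log\frac{\Gamma(\frac{i+d+u}2)\,\Gamma(\frac{i-u}2)}{\Gamma(\frac{i+d}2)\,\Gamma(\frac i2)}
=m\,\frac{u(u+d)}4\,(\log\Gamma)''\Big(\frac i2+O(1)\Big),
\]
by the mean value theorem for second differences. Since $(\log\Gamma)''(x)\sim1/x$, this tends to $\alpha u(u+d)/(2t)$. So $\log(Z_{i+d}/Z_i)$ converges in law to a Gaussian of mean $\alpha d/(2t)$ and variance $\alpha/t$. That Gaussian is positive with probability $\Phi_t(d)$.
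\end{proof}

We shall sum such limits by bounded convergence. If the numbers $u_N(i)$, $1\le i\le N$, are uniformly bounded, and $u_N(i)\to u(t)$ whenever $i/N\to t\in(0,1)$, then
\begin{equation}\label{Riemann}
\frac1N\sum_{i=1}^Nu_N(i)=\int_0^1u_N(\lceil tN\rceil)\,dt\to\int_0^1u(t)\,dt .
\end{equation}

We turn to the matrices. Let $G_n$ be an unscaled product of $m$ independent $n\times n$ real Ginibre matrices, and let $p_n(z):=\det(z-G_n)$, with $p_0:=1$. The next lemma removes one real eigenvalue.

\begin{lem}\label{Lem_remove}
Let $F\ge0$ be a measurable function of a real number and a polynomial in $z$. Then, for $n\ge1$,
\begin{equation}\label{remove}
\E\sum_{x\in\R:\,p_n(x)=0}F\Big(x,\frac{p_n(z)}{z-x}\Big)=\frac1{h_n}\int_\R\E\big[\,|p_{n-1}(x)|\,F(x,p_{n-1})\big]\,\omega(dx).
\end{equation}
\end{lem}

\begin{proof}
For unit vectors $v\in\R^n$ with positive first coordinate, choose $H_v\in O(n)$ with first column $v$, smoothly in $v$. We compare two parametrisations of an $n\times n$ matrix,
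\[
A=H_vTH_v^{\mathsf T}\quad\text{and}\quad A=H_vT,\qquad\text{where } T=\begin{pmatrix}x&w\\0&Y\end{pmatrix},\quad x\in\R .
\]
Almost every $A$ has simple eigenvalues and one representation of the first kind for each real eigenvalue $x$. Here $v$ is the eigenvector and $\det(z-Y)=\det(z-A)/(z-x)$. Almost every $A$ has exactly one representation of the second kind, in which $xv$ is its first column.

Put $\Omega=H_v^{\mathsf T}dH_v$. Its first column is $H_v^{\mathsf T}dv=\binom0\theta$, where $\theta$ lists orthonormal coordinates of $dv$. In the two cases we have, respectively,
\[
H_v^{\mathsf T}\,dA\,H_v=dT+\Omega T-T\Omega,\qquad H_v^{\mathsf T}\,dA=dT+\Omega T .
\]
The lower left blocks are $(x-Y)\theta$ and $x\theta$, and the other entries are those of $dT$ up to terms in $\theta$. Hence the Jacobians are $|\det(x-Y)|$ and $|x|^{n-1}$.

The matrix $G_n=X_1\cdots X_m$ has the density $\varphi(A)=\E[\gamma(AB^{-1})|\det B|^{-n}]$, where $\gamma$ is the Ginibre density and $B=X_2\cdots X_m$. This function is invariant under left and right multiplication by $O(n)$, so $\varphi(A)=\varphi(T)$ in both parametrisations. Using the first and then the second, we find that the left-hand side of \eqref{remove} is
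\begin{equation}\label{compare}
\iint F\big(x,\det(z-Y)\big)|\det(x-Y)|\,\varphi(T)\,dv\,dT
=\E\Big[F\big(x,\det(z-Y)\big)\frac{|\det(x-Y)|}{|x|^{n-1}}\Big],
\end{equation}
where on the right $x$ and $Y$ are defined by $G_n=H_vT$.

It remains to find their law. If $m=1$, then $x$ is a chi variable with $n$ degrees of freedom and a fair sign. Since $H_v$ depends only on the first column, $Y$ is a Ginibre matrix independent of $x$. For general $m$, decompose from the right:
\[
X_m=H_{v_m}T_m,\qquad X_lH_{v_{l+1}}=H_{v_l}T_l\quad(l=m-1,\dots,1).
\]
Each $X_lH_{v_{l+1}}$ is a Ginibre matrix independent of $X_{l+1},\dots,X_m$, so the $T_l$ are independent and have the law just described. Also $G_n=H_{v_1}T_1\cdots T_m$, and diagonal blocks multiply. Thus $x$ has law $|\mu_n|$ and $Y$ is a copy of $G_{n-1}$ independent of $x$. Inserting this into \eqref{compare} gives \eqref{remove}.
\end{proof}

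From now on, $x_1>\dots>x_\cN$ are the real eigenvalues of $G_N=N^{m/2}P_m$. Note that $\cN\equiv N\pmod 2$. If we count these eigenvalues with alternating signs, the absolute value in \eqref{remove} disappears. For $y\in\R^r$, $1\le r\le N$, let $\Delta(y):=\prod_{k<l}(y_k-y_l)$ and
\[
D_r(y):=\frac{\Delta(y)}{h_{N-r+1}\cdots h_N}\,\E\prod_{l=1}^rp_{N-r}(y_l).
\]

\begin{lem}\label{Lem_signed}
For every bounded measurable function $g$ on $\R^r$,
\[
\E\sum_{a_1<\dots<a_r}(-1)^{\sum_l(a_l-l)}g(x_{a_1},\dots,x_{a_r})=\int_{y_1>\dots>y_r}g(y)D_r(y)\,\omega^{\otimes r}(dy).
\]
\end{lem}

\begin{proof}
For an $r$-tuple $y$ of distinct real roots of $p_N$, put $q_y(z):=p_N(z)/\prod_l(z-y_l)$. Apply Lemma~\ref{Lem_remove} to $y_1,\dots,y_r$ in turn. When $y_l$ is removed, each earlier factor $|p_{N-l+1}(y_k)|$, $k<l$, becomes $|y_k-y_l|\,|p_{N-l}(y_k)|$. Hence
\[
\E\sum_yF(y,q_y)=\int_{\R^r}\frac{|\Delta(y)|}{h_{N-r+1}\cdots h_N}\,\E\Big[F(y,p_{N-r})\prod_l|p_{N-r}(y_l)|\Big]\,\omega^{\otimes r}(dy)
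\]
for $F\ge0$, and by linearity for bounded $F$. Take $F(y,q)=\one_{y_1>\dots>y_r}\,g(y)\prod_l\sgn q(y_l)$. If $y=(x_{a_1},\dots,x_{a_r})$ is decreasing, then the monic polynomial $q_y$ has $a_l-l$ real roots above $y_l$. So $\sgn q_y(y_l)=(-1)^{a_l-l}$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{Thm_mean}}\label{Section_mean}

We prove \eqref{descents} with a test function, for later use in Section~\ref{Section_density}. In expectation, the moduli of the real eigenvalues are $Z_1,\dots,Z_N$, with both members of each descent subtracted.

\begin{prop}\label{Prop_exact}
For $N\ge2$, $m\ge1$ and every bounded, measurable, even function $f$,
\[
\E\sum_{a=1}^\cN f(x_a)=\sum_{j=1}^N\E f(Z_j)-\sum_{j=1}^{N-1}\E\big[(f(Z_j)+f(Z_{j+1}))\one_{Z_j>Z_{j+1}}\big].
\]
\end{prop}

\begin{proof}
By the Cauchy--Binet formula, the coefficient of $z^{n-k}$ in $p_n(z)$ is
\[
(-1)^k\sum_{I_1,\dots,I_m}\det X_1[I_1,I_2]\,\det X_2[I_2,I_3]\cdots\det X_m[I_m,I_1],
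\]
where the $I_l$ run over the $k$-subsets of $\{1,\dots,n\}$. Square-free monomials in the entries of a Ginibre matrix are orthonormal in $L^2$. So distinct minors are orthogonal, and a $k\times k$ minor has second moment $k!$. It follows that
\[
\E p_n(x)=x^n,\qquad \E\,p_n(x)p_n(y)=\sum_{k=0}^n\Big(\frac{n!}{(n-k)!}\Big)^m(xy)^{n-k}.
\]
Since $h_jh_{j+1}=((j-1)!)^m\,h_1h_2$, this says that
\begin{equation}\label{D12}
D_1(x)=\frac{x^{N-1}}{h_N},\qquad D_2(x,y)=\sum_{j=1}^{N-1}\frac{x^jy^{j-1}-x^{j-1}y^j}{h_jh_{j+1}}.
\end{equation}

Next, $\sum_{b\ne a}(-1)^{a+b-1}=1+(-1)^a\one_{N\text{ odd}}$ when $a,b$ range over $\{1,\dots,\cN\}$. Therefore
\[
\sum_af(x_a)=\sum_{a<b}(-1)^{a+b-1}\big(f(x_a)+f(x_b)\big)+\one_{N\text{ odd}}\sum_a(-1)^{a-1}f(x_a).
\]
By Lemma~\ref{Lem_signed}, \eqref{D12} and then \eqref{sign}, the expectation of the right-hand side is
\begin{align*}
&\sum_{j=1}^{N-1}\iint\big(f(x)+f(y)\big)\sgn(x-y)\,\mu_{j+1}(dx)\mu_j(dy)+\one_{N\text{ odd}}\int f\,d\mu_N\\
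&\qquad=\sum_{j=1}^{N-1}\E\big[(f(Z_j)+f(Z_{j+1}))(\one_{j\text{ odd}}-\one_{Z_j>Z_{j+1}})\big]+\one_{N\text{ odd}}\,\E f(Z_N).
\end{align*}
The terms containing $\one_{j\text{ odd}}$ or $\one_{N\text{ odd}}$ add up to $\sum_{j=1}^N\E f(Z_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_mean}]
The choice $f=1$ gives \eqref{descents}. By Proposition~\ref{Prop_CLT} and \eqref{Riemann},
\[
\frac{E_N(m)}N=1-\frac2N\sum_{j=1}^{N-1}\Pr(Z_j>Z_{j+1})\to\int_0^1\big(2\Phi_t(1)-1\big)\,dt=c(\alpha).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{Thm_var}}\label{Section_var}

For the variance we need $D_4$, which we expand in Schur polynomials. For a partition $\kappa=(\kappa_1\ge\dots\ge\kappa_n\ge0)$ and a matrix $A$ with eigenvalues $z=(z_1,\dots,z_n)$, let $s_\kappa(A):=\det[z_k^{\kappa_l+n-l}]/\Delta(z)$. We call $\kappa$ even if all its parts are even. We use two classical facts; see \cite{GW} and \cite[Chapter VII, Section 3]{Ma}.
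\begin{itemize}
\item[(a)] $s_\kappa$ is the character of an irreducible polynomial representation $\pi$ of $GL_n(\R)$. It has a vector $u\neq0$ such that $\pi(R)u=\prod_lR_{ll}^{\kappa_l}\,u$ for all upper triangular $R$.
\item[(b)] The Haar average of $s_\kappa$ over $O(n)$ is $1$ if $\kappa$ is even, and $0$ otherwise.
\end{itemize}

\begin{lem}\label{Lem_Schur}
We have $\displaystyle \E s_\kappa(G_n)=\one_{\kappa\text{ even}}\prod_{l=1}^n\frac{h_{\kappa_l+n+1-l}}{h_{n+1-l}}$.
\end{lem}

\begin{proof}
Let $M:=\E\pi(X)$ for a Ginibre matrix $X$, and let $\Pi$ be the Haar average of $\pi$ over $O(n)$, so that $\Pi^2=\Pi$. Gram--Schmidt gives $X=QR$, where $Q$ is Haar distributed and independent of the upper triangular matrix $R$. The $R_{ll}$ are independent chi variables with $n+1-l$ degrees of freedom. By (a), $Mu=\beta\,\Pi u$ with $\beta:=\prod_l\E R_{ll}^{\kappa_l}$.

For $O\in O(n)$ we have $M\pi(O)=M$ and $\Pi\pi(O)=\Pi$, so $M$ and $\beta\Pi$ agree on all vectors $\pi(O)u$. By the $QR$ decomposition these span the same space as the $GL_n(\R)$-orbit of $u$, which is the whole space by irreducibility. Hence $M=\beta\Pi$ and $\E s_\kappa(G_n)=\tr M^m=\beta^m\tr\Pi$. Now use (b) and $\E Z_j^k=h_{j+k}/h_j$.
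\end{proof}

Define
\[
\sigma_{i,j}:=\iint\sgn(x-y)\,\mu_j(dx)\mu_i(dy),\qquad
\tau_{i,j}:=\sigma_{i,j}\,\sigma_{i+1,j+1}-\sigma_{i,j+1}\,\sigma_{i+1,j}.
\]
Then $\sigma$ is antisymmetric and $\tau$ is symmetric. By \eqref{sign}, $\sigma_{i,j}=0$ for even $j-i$, while
\begin{equation}\label{sigma}
\sigma_{i,j}=\one_{i\text{ odd}}-\Pr(Z_i>Z_j)\qquad\text{for odd }j-i .
\end{equation}

\begin{lem}\label{Lem_var}
Let $N\ge5$ and $K:=\lfloor\cN/2\rfloor$. Then $\displaystyle V_N(m)=4\,\E K-4\sum_{i,j=1}^{N-1}\tau_{i,j}$.
\end{lem}

\begin{proof}
We first note that
\begin{equation}\label{binomial}
\sum_{1\le a_1<\dots<a_{2k}\le\cN}(-1)^{\sum_l(a_l-l)}=\binom Kk .
\end{equation}
Indeed, each union of $k$ of the $K$ pairs $\{1,2\},\{3,4\},\dots$ contributes $1$. Any other subset of size $2k$ contains exactly one element of some pair. Switching that element in the first such pair is a sign-reversing involution. By Lemma~\ref{Lem_signed}, $\E\binom Kk$ is therefore the integral of $D_{2k}$ over $y_1>\dots>y_{2k}$. In particular, \eqref{D12} gives $\E K=\sum_{i=1}^{N-1}\sigma_{i,i+1}$.

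To find $D_4$, let $n=N-4$ and let $z$ list the eigenvalues of $G_n$. Expand the Vandermonde determinant $\Delta(y,z)$ along its four $y$-rows and divide by $\Delta(z)$. This gives the dual Cauchy identity
\[
\Delta(y)\prod_{a=1}^4p_n(y_a)=\sum_{\kappa:\,\kappa_1\le4}(-1)^{\sum_l\kappa_l}\,s_\kappa(G_n)\det\big[y_a^{k_b-1}\big]_{a,b=1}^4,
\]
where $k_1>\dots>k_4$ are the elements of $\{1,\dots,N\}$ not of the form $\kappa_l+n+1-l$. The part $\kappa_l$ counts the $k_b$ below $\kappa_l+n+1-l$. So $\kappa$ is even exactly when $(k_1,\dots,k_4)=(j+1,j,i+1,i)$ for some $i\ge1$ and $i+2\le j\le N-1$. With this choice of the $k_b$, Lemma~\ref{Lem_Schur} yields
\[
D_4(y)=\sum_{i+2\le j}\det\big[y_a^{k_b-1}/h_{k_b}\big]_{a,b=1}^4 .
\]

The integral of one such determinant over $y_1>\dots>y_4$ is $\int_{\R^4}\sgn\Delta(y)\prod_b\mu_{k_b}(dy_b)$. As in de Bruijn \cite{dB}, we write
\[
\sgn\Delta(y)=\epsilon_{12}\epsilon_{34}-\epsilon_{13}\epsilon_{24}+\epsilon_{14}\epsilon_{23},\qquad\epsilon_{ab}:=\sgn(y_a-y_b).
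\]
This holds because both sides are antisymmetric and equal $1$ for decreasing $y$. The integral is thus $\sigma_{i,i+1}\sigma_{j,j+1}-\tau_{i,j}$. This expression is symmetric in $i,j$ and vanishes for $|i-j|\le1$, so
\[
\E K(K-1)=\sum_{i,j=1}^{N-1}\big(\sigma_{i,i+1}\sigma_{j,j+1}-\tau_{i,j}\big)=(\E K)^2-\sum_{i,j=1}^{N-1}\tau_{i,j}.
\]
Finally, $V_N(m)=4\Var K$, since the parity of $\cN$ is fixed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_var}]
We begin with a uniform bound. Since $\E Z_i^2=i^m$ and $\E Z_j^{-2}=(j-2)^{-m}$, Markov's inequality gives
\[
\Pr(Z_i>Z_j)\le\Big(\frac i{j-2}\Big)^m\le e^{-(j-i-2)m/N},\qquad i+2\le j\le N.
\]
By parity, one of the two products in $\tau_{i,j}$ vanishes. In the other, both factors have modulus at most $1$, and one of them has an even first index. By \eqref{sigma} and the symmetry of $\tau$,
\begin{equation}\label{tail}
|\tau_{i,j}|\le\min\big\{1,\,e^{-(|j-i|-3)m/N}\big\}.
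\end{equation}

Now let $i/N\to t\in(0,1)$, fix $d$, and write $\Phi=\Phi_t$. For odd $d$, Proposition~\ref{Prop_CLT} gives $\sigma_{i,i+d}=\Phi(d)-\one_{i\text{ even}}+o(1)$. Whatever the parity of $i$, it follows that
\[
\tau_{i,i+d}+\tau_{i+1,i+1+d}\to
\begin{cases}
-2\Phi(d)(1-\Phi(d)),&d\text{ odd},\\
\Phi(d+1)(1-\Phi(d-1))+\Phi(d-1)(1-\Phi(d+1)),&d\text{ even}.
\end{cases}
\]
By \eqref{tail} we may sum these limits over $d$, and the series converges absolutely. Share each odd term equally between its two even neighbours, and use
\[
a(1-b)+b(1-a)-a(1-a)-b(1-b)=(a-b)^2 .
\]
The result is
\[
\sum_{j=1}^{N-1}(\tau_{i,j}+\tau_{i+1,j})\to\sum_{k\in\mathbb Z}\big(\Phi_t(2k+1)-\Phi_t(2k-1)\big)^2 .
\]
The row sums of $\tau$ are uniformly bounded by \eqref{tail}, so \eqref{Riemann} and \eqref{Phi} give $\frac2N\sum_{i,j}\tau_{i,j}\to s(\alpha)$. By Lemma~\ref{Lem_var} and Theorem~\ref{Thm_mean}, $V_N(m)/N\to2c(\alpha)-2s(\alpha)$. It remains to divide by $E_N(m)/N\to c(\alpha)>0$.
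\end{proof}

\section{Proof of Theorem \ref{Thm_density}}\label{Section_density}

Both parts follow from Proposition~\ref{Prop_exact} and the concentration of $Z_j^{1/m}$.

\begin{proof}[Proof of Theorem~\ref{Thm_density}]
The matrices $P_m$ and $-P_m$ have the same law, and both limiting measures are symmetric. We may therefore assume that $f$ is even.

For $j\ge3$ and $0<\varepsilon<1$, Markov's inequality with $\E Z_j^2=j^m$ and $\E Z_j^{-2}=(j-2)^{-m}$ gives
\[
\Pr\big(Z_j^{2/m}>(1+\varepsilon)j\big)\le(1+\varepsilon)^{-m},\qquad
\Pr\big(Z_j^{2/m}<(1-\varepsilon)(j-2)\big)\le(1-\varepsilon)^m .
\]
If $j/N\to t\in(0,1)$, then $N^{-1/2}Z_j^{1/m}\to\sqrt t$ in probability, and hence $N^{-m/2}Z_j\to0$ in probability. Put
\begin{align*}
f_N(x)&:=f(N^{-m/2}x),&\ell(t)&:=f(0)&&\text{in case (i)},\\
f_N(x)&:=f(N^{-1/2}|x|^{1/m}),&\ell(t)&:=f(\sqrt t)&&\text{in case (ii)}.
\end{align*}
In either case $f_N(Z_j)$ and $f_N(Z_{j+1})$ tend to $\ell(t)$ in $L^1$, because $f$ is bounded and continuous. Propositions~\ref{Prop_exact} and~\ref{Prop_CLT}, together with \eqref{Riemann}, give
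\[
\frac1N\,\E\sum_{a=1}^\cN f_N(x_a)\to\int_0^1\ell(t)\big(2\Phi_t(1)-1\big)\,dt=\int_0^1\ell(t)\erf\Big(\sqrt{\frac\alpha{8t}}\Big)\,dt .
\]
Dividing by $E_N(m)/N\to c(\alpha)$ proves (i), and also (ii) after the substitution $t=\lambda^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} G.~Akemann and S.-S.~Byun, \emph{The product of $m$ real $N\times N$ Ginibre matrices: Real eigenvalues in the critical regime $m=O(N)$}, Constr. Approx. 59 (2024); arXiv:2201.07668.

\bibitem{APS} G.~Akemann, M.~J.~Phillips and H.-J.~Sommers, \emph{Characteristic polynomials in real Ginibre ensembles}, J. Phys. A 42 (2009), 012001.

\bibitem{dB} N.~G.~de Bruijn, \emph{On some multiple integrals involving determinants}, J. Indian Math. Soc. 19 (1955), 133--151.

\bibitem{EKS} A.~Edelman, E.~Kostlan and M.~Shub, \emph{How many eigenvalues of a random matrix are real?}, J. Amer. Math. Soc. 7 (1994), 247--267.

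\bibitem{FS} W.~FitzGerald and N.~Simm, \emph{Fluctuations and correlations for products of real asymmetric random matrices}, Ann. Inst. Henri Poincar\'e Probab. Stat. 59 (2023); arXiv:2109.00322.

\bibitem{Fo} P.~J.~Forrester, \emph{Probability of all eigenvalues real for products of standard Gaussian matrices}, J. Phys. A 47 (2014), 065202.

\bibitem{FI} P.~J.~Forrester and J.~R.~Ipsen, \emph{Real eigenvalue statistics for products of asymmetric real Gaussian matrices}, Linear Algebra Appl. 510 (2016), 259--290.

\bibitem{FN} P.~J.~Forrester and T.~Nagao, \emph{Eigenvalue statistics of the real Ginibre ensemble}, Phys. Rev. Lett. 99 (2007), 050603.

\bibitem{FR} P.~J.~Forrester and E.~M.~Rains, \emph{Matrix averages relating to Ginibre ensembles}, J. Phys. A 42 (2009), 385205.

\bibitem{FK} H.~Furstenberg and H.~Kesten, \emph{Products of random matrices}, Ann. Math. Statist. 31 (1960), 457--469.

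\bibitem{GW} R.~Goodman and N.~R.~Wallach, \emph{Symmetry, Representations, and Invariants}, Graduate Texts in Mathematics 255, Springer, 2009.

\bibitem{JQ} T.~Jiang and Y.~Qi, \emph{Spectral radii of large non-Hermitian random matrices}, J. Theoret. Probab. 30 (2017), 326--364.

\bibitem{Ko} E.~Kostlan, \emph{On the spectra of Gaussian matrices}, Linear Algebra Appl. 162--164 (1992), 385--388.

\bibitem{La} A.~Lakshminarayan, \emph{On the number of real eigenvalues of products of random matrices and an application to quantum entanglement}, J. Phys. A 46 (2013), 152003.

\bibitem{MM} Y.~Ma and X.~Meng, \emph{From Gaussian to Gumbel: extreme eigenvalues of complex Ginibre products with exact rates}, arXiv:2604.13134.

\bibitem{Ma} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Ne} C.~M.~Newman, \emph{The distribution of Lyapunov exponents: exact results for random matrices}, Comm. Math. Phys. 103 (1986), 121--126.

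\bibitem{SS} A.~Serebryakov and N.~Simm, \emph{Schur function expansion in non-Hermitian ensembles and averages of characteristic polynomials}, arXiv:2310.20686.

\bibitem{Si} N.~Simm, \emph{On the real spectrum of a product of Gaussian matrices}, Electron. Commun. Probab. 22 (2017), no.~41.

\bibitem{SK} H.-J.~Sommers and B.~A.~Khoruzhenko, \emph{Schur function averages for the real Ginibre ensemble}, J. Phys. A 42 (2009), 222002.

\bibitem{TZ14} R.~Tribe and O.~Zaboronski, \emph{The Ginibre evolution in the large-$N$ limit}, J. Math. Phys. 55 (2014), 063304.

\bibitem{TZ23} R.~Tribe and O.~Zaboronski, \emph{Averages of products of characteristic polynomials and the law of real eigenvalues for the real Ginibre ensemble}, arXiv:2308.06841.

\end{thebibliography}

\end{document}
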